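\documentclass{epl2}
\usepackage{amsmath,amssymb}
\providecommand{\Real}{\mathop{\mathrm{Re}}}

\title{Transversal spectrum and exact embroidery threshold of a front between stripes and a uniform state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Transversal spectrum and embroidery threshold of a front}
\institute{}

\abstract{A flat front between stripes and a uniform state can develop a periodic structure along its interface, an embroidery, so far known from numerical work. We prove this for the cubic-quintic Swift-Hohenberg equation at weak subcriticality. The flat front has long-wave and short-wave instabilities, separated by a stable window. The short-wave one is the faster, lies outside the Newell-Whitehead-Segel description, and has a growth rate in closed form. At the Maxwell point we construct energy-minimizing fronts for every transversal wave number between $q/2$ and $q$, where $q$ is the stripe wave number. They are flat below the threshold $(40\sqrt2-56)^{1/2}q$ and embroidered above it.}

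\begin{document}
\maketitle

\section{Introduction}
When stripes appear through a subcritical bifurcation, there is a range of parameters in which both the pattern and the uniform state are stable \cite{Cross}. The two states can then share one sample, separated by a front. In one dimension this front locks to the stripes in a pinning range around the Maxwell point \cite{Pomeau}. Asymptotic theory shows this range to be exponentially narrow near onset \cite{Kozyreff,Dean}.

In two dimensions the front can also deform along its length. Localized stripes with flat borders were obtained in the cubic-quintic Swift-Hohenberg equation by Sakaguchi and Brand \cite{Sakaguchi}. Simulating the same model, Clerc, Escaff and Rojas \cite{CER} found that a wide interface acquires, supercritically, a periodic structure that they named \emph{embroidery}. They also found that finite perturbations produce zigzags (see \cite{Hagberg} for related nonlinear front instabilities). They interpreted these observations with a forced Newell-Whitehead-Segel (NWS) equation \cite{NW,Segel}, whose spectrum they computed numerically, and with a phenomenological interface equation. Burke and Knobloch computed the unstable wall modes of localized stripes \cite{Burke}. The resulting ``almost planar'' states were continued numerically as stationary solutions \cite{Avitabile} and as invasion fronts \cite{Lloyd}; see the review \cite{Review}. Coupled amplitude equations for walls were studied in \cite{Malomed}, and other interfaces have been constructed rigorously, such as grain boundaries \cite{ScheelWu} and moving fronts \cite{Hilder}. For the stationary front considered here, we know of no proof of transversal instability or of the existence of embroideries, and of no formula for their threshold.

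The purpose of this letter is to supply all three, for the Swift-Hohenberg equation itself, when the interface is wide. We find that the dominant instability is the growth of a pair of oblique rolls trapped inside the interface. It produces embroideries with a period comparable to that of the stripes, and it needs no pinning. We first state the results, then justify the amplitude equations, and finally use them to treat the flat and the embroidered interfaces.

\section{The model}
We consider the equation studied in \cite{CER},
\begin{equation}
\partial_t u=\varepsilon u+\nu u^3-u^5-(\nabla^2+q^2)^2u ,
\label{SH}
\end{equation}
with $q=1$, which can be arranged by scaling, and small $\nu>0$. Put
\[
u=\sqrt{\frac{9\nu}{40}}\,w,\quad \delta^2=\frac{27\nu^2}{640},\quad m=-\frac{\varepsilon}{4\delta^2},\quad T=4\delta^2t,\quad X=\delta x .
\]
Then $\partial_Tw=-(1+\nabla^2)^2w/4\delta^2-f(w)$, where
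\[
f=F',\qquad F(w)=\frac m2w^2-\frac13w^4+\frac1{20}w^6 .
\]
Stationary states satisfy
\begin{equation}
(1+\nabla^2)w=2\delta g,\qquad (1+\nabla^2)g=-2\delta f(w).
\label{stat}
\end{equation}
For any $w$ that is periodic in $y$, we define $g$ by the first of these equations. The energy on an interval $I$ is
\[
E(w;I)=\int_I\Big\langle \tfrac12g^2+F(w)\Big\rangle\,dX ,
\]
where $\langle\cdot\rangle$ is the mean in $y$. The \emph{Maxwell point} $m_M(\delta)$ is the least $m$ for which every periodic function of $x$ has non-negative mean energy density.

For a real function $\phi(x)$ and $p>0$, we use the exact envelope
\[
\mathcal A_p\phi=\tfrac12(\phi-i\phi_x/p)\,e^{-ipx}.
\]
It satisfies $\phi=2\Real(e^{ipx}\mathcal A_p\phi)$, and
\begin{equation}
\phi_{xx}+p^2\phi=2\delta h\quad\Longrightarrow\quad (\mathcal A_p\phi)'=-\frac ip\,h\,e^{-ipx}.
\label{env}
\end{equation}
Primes on functions of position denote $d/dX$, and norms are those of $L^2(dX)$. Constants $C$ do not depend on $\delta$.

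The usual front envelope is
\[
R(X)=(1+e^{2X})^{-1/2},\qquad \rho=R^2,\qquad \rho'=-2\rho(1-\rho).
\]
A \emph{family of flat fronts} is a family of bounded, $y$-independent solutions $U_\delta$ of (\ref{stat}) such that, as $\delta\to0$, one has $m\to1$ and $|\mathcal A_1U_\delta|\to R$ uniformly on the line. This is the leading-order description of the fronts in the pinning range, and Theorem 2 shows that such families exist. The growth rate of perturbations with transversal wave number $k$, in the time $T$, is
\[
\lambda_\delta(k)=-\inf_{\|\phi\|=1}Q(\phi),\qquad Q(\phi)=\|G\phi\|^2+\int f'(U_\delta)\phi^2\,dX ,
\]
where $G=(1-k^2+\partial_x^2)/2\delta$ and $\phi$ is real.

\section{Analytical results}
Write $K=k^2/2\delta$, $p=\sqrt{(1-k^2)_+}$ and $\kappa=(k^2-1)_+/2\delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{For any family of flat fronts, as $\delta\to0$ and uniformly in $0\le k^2\le1+4\delta$,}
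\begin{equation}
\lambda_\delta(k)=\lambda_N(K)+\lambda_\times(p)-\lambda_\times(1)-\kappa^2+o(1),
\label{main}
\end{equation}
\emph{while $\lambda_\delta(k)<0$ for larger $k$. Here}
\begin{equation}
\lambda_\times(p)=\frac1{81}\Big(4\sqrt{9+p^2}-5p\Big)^2-1 ,
\label{cross}
\end{equation}
\emph{and $\lambda_N$ is the growth rate in the NWS equation, defined in (\ref{qK}) below. The function $\lambda_N$ is continuous, never exceeds $3/4$, and is positive for $0<K\le\sqrt2/3$. Moreover,}
\[
\lambda_N(K)=K^{4/3}+O(K^2)\quad(K\to0),\qquad \lambda_N(\infty)=\lambda_\times(1)\simeq-0.28 .
\]

The function $\lambda_\times$ decreases from $\lambda_\times(0)=7/9$ and vanishes at
\begin{equation}
p_*=4\sqrt2-5,\qquad\hbox{that is,}\qquad k_*=\sqrt{40\sqrt2-56}\simeq0.754 .
\label{kstar}
\end{equation}
Thus the spectrum has three parts. There is a long-wave instability with $k\sim\sqrt\delta$, whose limiting growth rate starts as $k^{8/3}$ rather than $k^2$. There is a stable window, from a constant times $\sqrt\delta$ up to $k_*-o(1)$. Finally there is a second unstable band, from $k_*+o(1)$ to $k^2\simeq1+2\sqrt7\,\delta/3$. The NWS equation describes the first instability only. The fastest mode belongs to the second: its wave number tends to $1$, and its growth rate in eq.~(\ref{SH}) is asymptotically $21\nu^2/160$.

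We now turn to the nonlinear states. Fix $1/2<k<1$, and consider the class of functions that are even and $2\pi/k$-periodic in $y$. Decompose them as
\[
w=w_0(x)+\sqrt2\,w_1(x)\cos ky+w_\perp ,
\]
where $w_\perp$ contains the higher harmonics, and set $A=\mathcal A_1w_0$ and $B=\mathcal A_pw_1$. The envelope $B$ describes two rolls with wave vectors $(p,\pm k)$. A \emph{minimizer} is a bounded solution of (\ref{stat}) in this class whose energy cannot be lowered by any $H^2$ perturbation in the class with bounded support in $x$, however large. In particular, it is spectrally stable in the class.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $1/2<k<1$ and let $\delta$ be small enough. At $m=m_M$ there is a nonzero minimizer that tends to zero as $x\to+\infty$. Every such minimizer $w$, for any $m\in[1/2,2]$, has the following properties.}

\emph{(i) $m=m_M=1+o(1)$. There is a periodic stripe pattern $U_*(x)$, of amplitude $2+o(1)$ and period $2\pi+o(1)$, such that every limit of translates $w(x+x_n,y)$ with $x_n\to-\infty$ is a translate of $U_*$.}

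\emph{(ii) If $k<k_*$, then $w$ does not depend on $y$. Suitably translated, these solutions form a family of flat fronts.}

\emph{(iii) If $k>k_*$, then $w$ is an embroidery. For some $c(k)>0$ independent of $\delta$,}
\begin{equation}
c(k)\le\sup|B|^4\le\frac{2\sqrt{k^2-k_*^2}}{1-k^2}+o(1).
\label{size}
\end{equation}

Embroideries therefore exist for every $k_*<k<1$, and not only near the threshold. By (ii) and (\ref{size}), the minimizing front passes continuously from flat to embroidered in the limit $\delta\to0$.

\section{The amplitude equations}
In this section $1/2<k<1$ is fixed. Let $\hat A=\mathcal A_1g_0$ and $\hat B=\mathcal A_pg_1$ be the envelopes of $g$, and put $a=|A|^2$, $b=|B|^2$. The mean of $F$ over the pattern
\begin{equation}
2\Real(Ae^{ix})+2\sqrt2\Real(Be^{ipx})\cos ky
\label{pattern}
\end{equation}
with constant $A$ and $B$ is
\begin{equation}
W=ma-2a^2+a^3+b\,(m-8a+9a^2)+b^2\big(\tfrac{27}2a-3\big)+\tfrac52b^3 .
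\label{W}
\end{equation}
Indeed, for three non-resonant waves of intensities $I_j=a,b/2,b/2$, the means of $w^2/2$, $w^4/6$ and $w^6/20$ are
\[
\sum I_j,\qquad \sum I_j^2+4\sum_{i<j}I_iI_j,\qquad \sum I_j^3+9\sum_{i\ne j}I_i^2I_j+36I_1I_2I_3 .
\]
The only resonance of even order at most six occurs at $p=1/2$. In that case we include in $W$ the extra term $\frac94\Real(\bar A^2B^4)$. Define
\[
\mathcal E(A,B;I)=\int_I\big(|A'|^2+p^2|B'|^2+W\big)\,dX .
\]
Minimizers of $\mathcal E$ are defined in the same way as those of $E$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $w$ be a bounded solution of (\ref{stat}) in the class, with $\delta$ small.}

\emph{(a) If $m$ is a Lipschitz function of $x$ with values in $[1/2,2]$, then $|w|+|g|\le C$. The four envelopes are uniformly bounded and uniformly Lipschitz in $X$. The functions $w_\perp,g_\perp$ and their $x$-derivatives are $O(\delta)$.}

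\emph{(b) Along any sequence $\delta\to0$ with constant $m\in[1/2,2]$, there is a subsequence on which $m$ converges and the envelopes converge locally uniformly. The limits satisfy}
\begin{equation}
A''=\frac{\partial W}{\partial\bar A},\qquad p^2B''=\frac{\partial W}{\partial\bar B},\qquad \hat A=iA',\qquad \hat B=ipB',
\label{GL}
\end{equation}
\emph{and $E(w;I)\to\mathcal E(A,B;I)$ on bounded intervals of $X$. If the $w$ are minimizers, so is $(A,B)$.}

\medskip\noindent\emph{Proof.} Let $\omega=\mathrm{sech}\,\gamma(X-X_0)$ with $0<\gamma\le1$, and $\|h\|_\omega^2=\int\omega\langle h^2\rangle dX$. Multiplying the first equation in (\ref{stat}) by $\omega w$ gives
\[
\|\nabla w\|_\omega\le C(\|w\|_\omega+\delta\|g\|_\omega).
\]
Multiplying the second by $\omega w/2\delta$ then gives
\begin{align}
\int\omega\langle g^2+wf(w)\rangle dX&=-\int\big\langle g\,(\omega'w_x+\tfrac\delta2\omega''w)\big\rangle dX\nonumber\\
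&\le C\gamma\|g\|_\omega\big(\|w\|_\omega+\delta\|g\|_\omega\big).
\label{weight}
\end{align}
Take $\gamma=1$. Since $wf(w)\ge w^6/4-C$, the weighted norms of $w$, $\nabla w$ and $g$ are bounded uniformly in $X_0$. By (\ref{env}), $A$ and $B$ are bounded in $H^1$ on unit intervals of $X$, and hence pointwise.

The harmonics $\cos nky$ with $n\ge2$ have $n^2k^2>1$. On them, $1+\nabla^2$ has an exponentially decaying Green function, which is square integrable and has an integrable gradient. The $L^2$ norm of $g$ on a unit interval of $x$ is $O(\delta^{-1/2})$, so $w_\perp=O(\delta^{1/2})$. Thus $w$ and $f(w)$ are bounded. The same steps, applied to the second equation, bound $\nabla g$ in the weighted norm, then $\hat A$ and $\hat B$, and then $g$. Both right-hand sides in (\ref{stat}) are now $O(\delta)$. The remaining claims in (a) follow from (\ref{env}) and the Green function.

For (b), the Arzel\`a-Ascoli theorem gives the subsequence. Up to $O(\delta)$, the right-hand sides of (\ref{env}) and the energy density are trigonometric polynomials in $x$ and $px$, with coefficients that converge locally uniformly in $X$. By the Riemann-Lebesgue lemma they converge weakly to their means. This gives (\ref{GL}) and the convergence of the energy. Now add to $w$ a perturbation of the form (\ref{pattern}), with smooth compactly supported envelopes $\tilde A,\tilde B$. The same argument shows that its energy tends to $\mathcal E(A+\tilde A,B+\tilde B;I)$. Hence minimality passes to the limit. $\square$

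\medskip
At $m=1$ the potential can be bounded below by a sum of squares, in the manner of Bogomolny \cite{Bogomolny}:
\begin{equation}
W\ge a\big[1-a-(3-\sqrt2)b\big]^2+b\big[1-(1+\sqrt2)a-\tfrac32b\big]^2+\tfrac14b^3 .
\label{SOS}
\end{equation}
To check this, expand the right-hand side. It equals (\ref{W}) with $27/2$ replaced by $14-3\sqrt2$. This number is smaller than $27/2-9/4$, so the resonant case is covered too. In particular, $W\ge0$, and $W$ vanishes only on two \emph{wells}: the origin, and the circle $|A|=1$, $B=0$.

Since $p_*(1+\sqrt2)=3-\sqrt2$, the two brackets in (\ref{SOS}) equal $2\partial_a\Phi$ and $2\partial_b\Phi/p_*$, where
\[
\Phi=\frac a2-\frac{a^2}4+\frac{p_*}2\Big[b-(1+\sqrt2)ab-\frac34b^2\Big].
\]
Young's inequality gives $|A'|^2+p_*^2|B'|^2+W\ge2|\Phi'|+b^3/4$. The values of $\Phi$ on the wells are $0$ and $1/4$. Therefore every path that joins the two wells satisfies
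\begin{equation}
\mathcal E\ge\frac12+\frac14\int|B|^6\,dX+(p^2-p_*^2)\int|B'|^2\,dX .
\label{bound}
\end{equation}
The flat front $(R,0)$ has $\mathcal E=1/2$.

\section{Spectrum of the flat interface}
Here we prove Theorem 1. Linearization about $R$ involves three potentials,
\[
V_+=1-12\rho+15\rho^2,\qquad V_-=1-4\rho+3\rho^2,\qquad V_\times=1-8\rho+9\rho^2 .
\]
They act on the modulus of $A$, on its phase, and on $B$, respectively. For $Z=Z_1+iZ_2$, the NWS growth rate is $\lambda_N(K)=-\inf q_K(Z)/\|Z\|^2$, where
\begin{equation}
q_K(Z)=\int\big(|Z'+iKZ|^2+V_+Z_1^2+V_-Z_2^2\big)\,dX .
\label{qK}
\end{equation}

\emph{The short-wave band.} The potentials are of Rosen-Morse type \cite{Rosen}. For constants $h_0,h_1$ and real $v$, integration by parts gives
\begin{multline}
\int\big[pv'+(h_0-h_1\rho)v\big]^2dX\\
=\int\Big(p^2v'^2+\big[h_0^2-2h_1(h_0+p)\rho+h_1(h_1+2p)\rho^2\big]v^2\Big)dX .
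\label{factor}
\end{multline}
For $0<p\le1$, choose
\[
h_1=\sqrt{9+p^2}-p,\qquad h_0=\tfrac19\big(4\sqrt{9+p^2}-5p\big).
\]
The bracket on the right becomes $V_\times+h_0^2-1$. Since $0<h_0<h_1$, the left-hand side vanishes for a function that decays exponentially at both ends. Hence
\begin{equation}
\inf\mathrm{spec}\,(-p^2\partial_X^2+V_\times)=1-h_0^2=-\lambda_\times(p).
\label{RM}
\end{equation}
The mechanism is visible in $V_\times$. It is positive in both bulk states, but falls to $-7/9$ at $\rho=4/9$. A second field can thus condense in the core of the front, as it does in other defects \cite{Witten}.

\emph{The long-wave band.} Let $q_\pm(v)=\int(v'^2+V_\pm v^2)dX$. Identity (\ref{factor}) with $(p,h_0,h_1)=(1,1,3)$ shows that $q_+\ge0$ and $q_+(R')=0$. With $M=\lambda+K^2$,
\begin{equation}
q_K(Z)+\lambda\|Z\|^2=q_+(Z_1)+q_-(Z_2)+M\|Z\|^2+4K\int Z_1Z_2'\,dX .
\label{split}
\end{equation}

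For a lower bound on $\lambda_N$, take $Z_1=sR'$ and $Z_2=R(1-\rho)^\beta$, with $\beta>0$. Using $\rho$ as integration variable, we find $\|R'\|^2=1/4$, $\|Z_2\|^2=1/4\beta$, and
\[
q_-(Z_2)=\frac{\beta}{(1+\beta)(1+2\beta)},\qquad \int R'Z_2'\,dX=\frac{1-\beta}{2(1+\beta)(2+\beta)} .
\]
Minimizing (\ref{split}) over $s$ shows that, for $M>0$, one has $\lambda_N>M-K^2$ whenever
\begin{equation}
\frac{4K^2(1-\beta)^2}{(1+\beta)^2(2+\beta)^2}>\frac{M\beta}{(1+\beta)(1+2\beta)}+\frac{M^2}{4\beta}.
\label{test}
\end{equation}
For $M=K^2$ and $\beta=1/7$ this reads $49/100>7/72+7K^2/4$, which holds for $0<K^2\le2/9$. For $\beta=\sqrt M/2$ and small $M$, it reads $K^2>M^{3/2}(1+O(\sqrt M))$. Hence $\lambda_N\ge K^{4/3}-CK^2$ for small $K$.

For an upper bound, discard $q_+$ in (\ref{split}) and minimize pointwise over $Z_1$. With $\tau=4K^2/M<1$, what remains is
\[
\int\big[(1-\tau)Z_2'^2+(V_-+M)Z_2^2\big]dX .
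\]
Apply (\ref{factor}) with $p^2=1-\tau$, $h_1=\sqrt{3+p^2}-p$ and $h_0=(2\sqrt{3+p^2}-p)/3$. The integral is non-negative if $M\ge h_0^2-1=\tau^2/16+O(\tau^3)$. For small $K$ this holds with $M=K^{4/3}+CK^2$, which proves the $K^{4/3}$ law.

Next take $(p,h_0,h_1)=(1,23/20,2)$. On $0\le\rho\le1$, both $V_+$ and $V_-$ exceed $\frac{229}{400}-\frac{43}5\rho+8\rho^2$, which is the bracket in (\ref{factor}) minus $3/4$. Since $|Z'+iKZ|\ge\big||Z|'\big|$, it follows that $\lambda_N\le3/4$ for all $K$. Finally, $\lambda_N+K^2$ is a finite supremum of affine functions of $K$, so $\lambda_N$ is continuous.

\emph{Passage to the Swift-Hohenberg equation.} We have $f'\ge m-8/3$ and $\|G\phi\|\ge\kappa\|\phi\|$. So $\lambda_\delta<0$ when $\kappa\ge2$ and $\delta$ is small. For $\kappa\le2$, any sequence $(\delta,k)$ with $\delta\to0$ has a subsequence of one of three types. We claim the following limits:
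\begin{align*}
&\hbox{(a) if } K\to K_0<\infty, &&\lambda_\delta\to\lambda_N(K_0);\\
&\hbox{(b) if } K\to\infty \hbox{ and } p\to p_0>0, &&\lambda_\delta\to\lambda_\times(p_0);\\
&\hbox{(c) if } p\to0, &&\lambda_\delta+\kappa^2\to7/9 .
\end{align*}
A diagonal sequence in (a) and (b) then gives $\lambda_N(\infty)=\lambda_\times(1)$. Together with the continuity of $\lambda_N$, the three limits imply (\ref{main}).

By Lemma 1, the envelopes of arbitrary translates of $U_\delta$ converge along subsequences to solutions of (\ref{GL}) with $B=0$. Their modulus is $0$, $1$ or a translate of $R$. This modulus already solves the equation, so the phase is constant. We make the phase zero by a bounded shift in $x$. Locally uniformly in $X$, we then have
\begin{equation}
f'(U_\delta)=V_\times+\sum_{0<|j|\le2}c_j(X)\,e^{2ijx}+o(1),
\label{harm}
\end{equation}
with smooth $c_j$. In this formula $\rho$ stands for the squared modulus of the limit.

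For the lower bounds on $\lambda_\delta$, use the untranslated front and a smooth compactly supported $Z$.

In case (a), take $\phi=2\Real(Ze^{ix})$. Then $G\phi=2\Real[i(Z'+iKZ)e^{ix}]+O(\delta)$, and averaging gives $Q(\phi)/\|\phi\|^2\to q_{K_0}(Z)/\|Z\|^2$.

In case (b), take $\phi=Z\cos px$ with $Z$ real. Both $p/\delta$ and $(1-p)/\delta$ diverge, so all oscillating terms average out. The quotient tends to that of the operator in (\ref{RM}).

In case (c), take the same $\phi$, with $Z$ supported near the point where $\rho=4/9$. Then $\|G\phi\|^2=\kappa^2\|\phi\|^2+o(1)$ and $\|\phi_x\|\to0$, while $\|\phi\|$ stays away from zero. One integration by parts shows that the terms $c_j$ contribute $O(\|\phi_x\|+\delta)$. The quotient minus $\kappa^2$ therefore comes as close to $-7/9$ as we wish.

For the upper bounds, take a normalized $\phi$ with $Q(\phi)\le-\lambda_\delta+o(1)$. By the lower bounds, $\|G\phi\|$ is bounded, and so are $\|\phi_{xx}\|$ and $\|\phi_x\|$. We localize in the standard way \cite{Simon}. Choose a smooth partition $\sum\chi_j^2=1$ by cutoffs supported in intervals of $X$ of length $\ell\gg1$. Since
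\[
G(\chi_j\phi)=\chi_jG\phi+\chi_j'\phi_x+\tfrac\delta2\chi_j''\phi ,
\]
we have $\sum Q(\chi_j\phi)\le Q(\phi)+C/\ell$. So one piece has quotient at most $-\lambda_\delta+C/\ell+o(1)$. Normalize this piece, translate it into a fixed interval, and call it $\phi$ again.

In case (c), $\|\phi_x\|^2\le\|\phi_{xx}\|\le|1-k^2|+C\delta\to0$. The terms $c_j$ again disappear, and $Q(\phi)\ge\kappa^2-7/9+o(1)$.

In cases (a) and (b), eq.~(\ref{env}) shows that $\mathcal A_p\phi$ is bounded in $H^1$. Along a subsequence it converges uniformly, and weakly in $H^1$, to some $Y$ with $2\|Y\|^2=1$. Put $p_0=1$ in case (a). The weak limit of $e^{-ipx}G\phi$ is $ip_0Y'$. Expanding $\|G\phi-2\Real(ip_0Y'e^{ipx})\|^2\ge0$ gives
\[
\liminf\|G\phi\|^2\ge2p_0^2\|Y'\|^2 .
\]
In case (b), the potential term tends to $2\int V_\times|Y|^2dX$, and (\ref{RM}) applies. In case (a), $e^{ipx}=e^{ix}e^{-iK_0X}+o(1)$, so $\liminf Q(\phi)\ge2q_{K_0}(Ye^{-iK_0X})$. If the limit is $\rho\equiv0$ or $\rho\equiv1$, the same lower bounds hold, because these forms are limits of the forms of the translated front. Letting $\ell\to\infty$ completes the proof of Theorem 1. $\square$

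\section{Embroidery interfaces}
The proof of Theorem 2 uses two more lemmas. The first classifies the limiting profiles.

\medskip\noindent\textbf{Lemma 2.} \emph{At $m=1$, a bounded minimizer $(A,B)$ of $\mathcal E$ either is a constant in a well or joins the two wells. In the second case, if $p>p_*$, it equals $(e^{i\theta}R(X_0\pm X),0)$ for constants $\theta$ and $X_0$. If $p<p_*$, then $0<\sup|B|^4\le2\sqrt{p_*^2-p^2}/p^2$.}

\medskip\noindent\emph{Proof.} Comparison with zero on long intervals shows that the total energy is finite. The derivatives are bounded by (\ref{GL}). Hence, at each end, the profile approaches a well and its derivative tends to zero.

Suppose that the well is the same at both ends. On a long interval, replace the profile by zero, or by $(e^{i\theta(X)},0)$ with $\theta$ linear and of total variation at most $\pi$. This shows that $\mathcal E=0$, so the profile is constant.

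Otherwise, comparison with $(e^{i\theta}R(\pm X),0)$ gives $\mathcal E\le1/2$. If $B\equiv0$, then equality holds in (\ref{bound}). This forces a constant phase and $|A|'=\mp|A|(1-|A|^2)$, so the profile is the flat front. For $p>p_*$, inequality (\ref{bound}) does give $B\equiv0$.

For $p<p_*$, the flat front is not a minimizer, because by (\ref{RM}) its second variation in $B$ takes negative values. So $B\not\equiv0$. Furthermore $p^2\|B'\|^2\le1/2$, and (\ref{bound}) gives $\int|B|^6dX\le2(p_*^2-p^2)/p^2$. The stated estimate follows from $\sup|B|^4\le2\int|B|^3|B'|\,dX$ and the Cauchy-Schwarz inequality. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Consider bounded solutions $w$ in the class, with $\delta\to0$ and $m\to1$. Suppose that every limit of translates has $B=0$ and $|A|$ equal to $0$ or $1$. If $p>p_*$, also allow $|A|$ to be a translate of $R$. Then $w_y\equiv0$ for small $\delta$.}

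\medskip\noindent\emph{Proof.} The functions $\phi=w_y$ and $\psi=g_y$ are bounded and odd in $y$. They solve
\[
(1+\nabla^2)\phi=2\delta\psi,\qquad (1+\nabla^2)\psi=-2\delta f'(w)\phi .
\]
Suppose that they are nonzero along a sequence. Normalize the supremum of $|\phi|+|\phi_x|+|\psi|+|\psi_x|$ to $1$, and translate so that this quantity exceeds $1/2$ at some point with $x=0$. As in Lemma 1, the harmonics above $\sin ky$ are $O(\delta)$, and the envelopes of the $\sin ky$ harmonic converge along a subsequence. Averaging yields a nonzero bounded solution of $p^2Z''=V_\times Z$. This is impossible for $\rho\equiv0$ or $1$, where $V_\times=1$ or $2$. For the front, such a solution would decay exponentially at both ends, contradicting (\ref{RM}) when $p>p_*$. $\square$

\medskip
We now prove Theorem 2 in six steps.

\emph{Step 1: construction.} The Maxwell point is not known in advance, so we let a slow parameter ramp select it. Ramps are a classical tool for wave number selection \cite{Kramer}. Take $m(x)=\min(2,\frac12+\eta|x|)$, and minimize $E(\cdot\,;\mathbb R)$ over the $H^2$ functions in the class. We have $F\ge4w^2/9$ where $m=2$, and $F\ge w^2-C$ on the remaining bounded region. Thus $E$ is coercive and weakly lower semicontinuous, and the minimum is attained. For small $\eta$ the minimum is negative, as one sees by testing with a long truncation of $2\cos x$, on which the mean of $F$ is $m-1$.

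For $|w|\le1/2$ and $m\ge1/2$, we have $wf(w)\ge w^2/6$. Therefore (\ref{weight}), with small $\gamma$, shows that every nonzero bounded solution has $\sup|w|>1/2$. A nonzero solution that tends to zero on the right can thus be translated so that
\begin{equation}
\max_y|w(0,y)|=\tfrac12,\qquad |w|\le\tfrac12\quad\hbox{for }x\ge0 .
\label{norm}
\end{equation}
Normalize the ramp solutions in this way and let $\eta\to0$ at fixed $\delta$. By Lemma 1(a) and elliptic regularity, a subsequence converges in $C^3_{\rm loc}$. The limit is a minimizer for a constant $m\in[1/2,2]$, and it satisfies (\ref{norm}). From now on, $w$ is any minimizer with these properties.

\emph{Step 2: the uniform side.} In (\ref{weight}), fix a small $\gamma$ and use $wf(w)\ge w^2/6$ for $x\ge0$. This gives
\[
\|g\|_\omega^2+\|w\|_\omega^2+\|\nabla w\|_\omega^2\le Ce^{-\gamma X_0}\qquad(X_0\ge0).
\]
By the Lipschitz bounds, $A$ and $B$ tend to zero as $X\to+\infty$, uniformly in $\delta$. At fixed $\delta$, $w$ and its derivatives tend to zero by elliptic regularity.

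This has two consequences. First, adding a distant translate of $\phi$ to $w$ shows that
\begin{equation}
E(\phi;\mathbb R)\ge0\quad\hbox{for every compactly supported $\phi$ in the class.}
\label{pos}
\end{equation}
Second, the quantity
\[
H=\langle w_xg_x-w_yg_y+wg-\delta g^2+2\delta F(w)\rangle ,
\]
which is independent of $x$ by (\ref{stat}), vanishes.

\emph{Step 3: the limiting profile.} Take any sequence $\delta\to0$. It suffices to prove the remaining assertions along a subsequence. By Lemma 1, we may assume that $m\to m_0$ and that the envelopes converge to a bounded minimizer of $\mathcal E$. This limit tends to zero on the right, and it is nonzero by (\ref{norm}).

As in (\ref{pos}), $\mathcal E$ is non-negative on compactly supported profiles. Since $W=m_0-1$ at $(A,B)=(1,0)$, this forces $m_0\ge1$. If $m_0>1$, then $W\ge(m_0-1)(a+b)$, the origin is the only well, and the comparison with zero used in Lemma 2 makes the profile vanish. Hence $m_0=1$. By Lemma 2, the limit joins the stripes on the left to zero on the right.

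\emph{Step 4: there is only one interface.} At finite $\delta$, measure the distance from the stripes by
\[
d(X)=\big||A|-1\big|+|B|+|\hat A|+|\hat B| .
\]
We claim that
\begin{equation}
\lim_{L\to\infty}\ \limsup_{\delta\to0}\ \sup_{X\le-L}d(X)=0 .
\label{single}
\end{equation}
Suppose not. By Step 3, there are then $r\in(0,1)$, a fixed $L_0$ and, along a subsequence, points $X_\delta\to-\infty$ with $d(X_\delta)=r$ and $d\le r$ on $[X_\delta,-L_0]$. Centered at $X_\delta$, the envelopes converge to a minimizer that is not a constant in a well and does not tend to zero on the right. By Lemma 2, it joins zero on the left to the stripes on the right. So $w$ contains a band of stripes between two interfaces, with limiting energies $\sigma_1,\sigma_2>0$.

Fix $\epsilon>0$. Place windows $J_1,\dots,J_4$, of unit length in $X$, at $X_\delta-L$, $X_\delta+L$, $-L$ and $L$. For large $L$ and then small $\delta$, the triple $(w,w_x,g)$ is within $\epsilon$ of zero on $J_1$ and $J_4$. On $J_2$ and $J_3$, it is within $\epsilon$ of the triple of $2\cos(x+\theta_j)$, with constant $\theta_j$. Each window carries energy $O(\epsilon)$. The same is true of an interpolation $\chi w+(1-\chi)\tilde w$, with a cutoff $\chi(X)$, between two functions that are close to the same state. Indeed, its field $g$ is
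\[
\chi g+(1-\chi)\tilde g+\chi'(w-\tilde w)_x+\tfrac\delta2\chi''(w-\tilde w)=O(\epsilon),
\]
and the mean of $F(2\cos x)$ is $m-1\to0$.

Let $e$ be the energy of $w$ between $J_2$ and $J_3$. Replacing $w$ by zero between $J_1$ and $J_4$, minimality gives
\[
\sigma_1+e+\sigma_2\le O(\epsilon).
\]
Now build a compactly supported function from the left interface, two consecutive copies of the middle part, and the right interface. The second copy is translated so that its window $J_2$ overlaps the window $J_3$ of the first, with matching phase. Matching the phase needs only an extra shift of at most $2\pi$ in $x$. The energy of this function is
\[
\sigma_1+2e+\sigma_2+O(\epsilon)\le-\sigma_1-\sigma_2+O(\epsilon).
\]
For small $\epsilon$ this contradicts (\ref{pos}), which proves (\ref{single}).

\emph{Step 5: the stripe side.} At fixed $\delta$, let $U$ be a limit of translates of $w$ toward $x=-\infty$. It is a minimizer with $H=0$, and by (\ref{single}) it has $\sup d=o(1)$ as $\delta\to0$. By Lemma 3, it does not depend on $y$.

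The phase of $Ae^{ix}$ increases at the rate $1+o(1)$, so $U$ has crests spaced by $2\pi+o(1)$. At a crest, $U_x=0$, and $H=0$ determines $g=O(\delta)$ as a smooth function of $U$. The solution is therefore determined by the value of $\zeta=(U/2,-g_x/2)$ at the crest, which is $(1,0)+o(1)$. The map from one crest to the next is smooth in $(\zeta,\delta,m)$, and it is the identity at $\delta=0$. Integrating (\ref{env}) over one period shows that it is
\[
\zeta\mapsto\zeta+2\pi\delta\big(\zeta_2,\ m\zeta_1-4\zeta_1^3+3\zeta_1^5\big)+O(\delta^2),
\]
with the error measured in $C^1$.

Let $\Delta_j$, $j\in\mathbb Z$, be the difference of two such sequences of crest values. In the coordinates $\zeta_2\pm2\zeta_1$,
\[
\Delta^\pm_{j+1}=(1\pm4\pi\delta)\Delta_j^\pm+o(\delta)|\Delta_j| .
\]
Taking suprema over $j$ gives $4\pi\delta\sup|\Delta^\pm|\le o(\delta)\sup|\Delta|$, so $\Delta=0$. Comparing a sequence with its own shift shows that $U$ is periodic. Comparing two limits shows that all of them are translates of a single pattern $U_*$.

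Since $U_*$ is a minimizer, comparison with zero shows that its mean energy density is at most zero. By (\ref{pos}), every periodic function of $x$ has non-negative mean energy density. Any decrease of $m$ makes that of $U_*$ negative. Hence $m=m_M$. This proves (i) and, with Step 1, the existence statement.

\emph{Step 6: flat or embroidered.} By Steps 2 and 4, $|A|$ and $|B|$ converge uniformly on the whole line. If $k<k_*$, then $p>p_*$ and the limit is the flat front, by Lemma 2. Lemma 3 then gives $w_y\equiv0$, which proves (ii). If $k>k_*$, every limit has $B\not\equiv0$ and obeys the estimate of Lemma 2, where $p_*^2-p^2=k^2-k_*^2$. This gives (\ref{size}) and completes the proof. $\square$

\section{Summary}
A wide, flat interface between stripes and a uniform state is transversally unstable in two distinct ways. Long waves couple the displacement of the front to the phase of the stripes, and grow with the anomalous exponent $8/3$. Short waves are oblique rolls that condense inside the interface, at the rate (\ref{cross}). They grow when the angle $\vartheta$ between their wave vector and that of the stripes satisfies $\cos\vartheta<4\sqrt2-5$, that is, beyond about $48.9^\circ$. The same number decides whether the energy-minimizing front of the Swift-Hohenberg equation is flat or embroidered.

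These results hold for small $\nu$, and the proofs give no explicit range of $\nu$. The stability of the embroideries is established against even perturbations of the same period. The stabilization of the flat front at larger $\nu$ and the coarsening of zigzags, both observed in \cite{CER}, are not treated here.

\end{document}
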